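\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\Sp}{\mathrm{Sp}(2n,\R)}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Stable global regularity]{Stable global regularity for partial differential operators with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
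An operator $P$ with polynomial coefficients in $\R^n$ is globally regular if a temperate distribution $u$ is a Schwartz function whenever $Pu$ is. We call $P$ stably regular if, in some Weyl--H\"ormander calculus, this property survives all lower order perturbations. In every dimension and for every order we give a necessary and sufficient algebraic condition for stable regularity. It applies to all formally self-adjoint operators, to all ordinary differential operators, and in general under a sign condition on the Weyl symbol. A self-adjoint operator is stably regular exactly when the complex zeros of its symbol avoid symplectic balls whose radius tends to infinity. The main tool is that every polynomial has an optimal H\"ormander metric, up to an arbitrarily small loss. We construct this metric by convex minimization on the symmetric space of the symplectic group.
\end{abstract}

\maketitle

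\section{Introduction and statement of the results}

Let $P=p^w$ be the differential operator in $\R^n$ whose Weyl symbol is a polynomial $p(z)\not\equiv0$ of degree at most $m$ in $z=(x,\xi)\in\R^{2n}$. One says that $P$ is \emph{globally regular} if
\begin{equation}\label{reg}
u\in\cS'(\R^n),\quad Pu\in\cS(\R^n)\quad\Longrightarrow\quad u\in\cS(\R^n).
\end{equation}
The classical sufficient conditions are global ellipticity, Shubin hypoellipticity, multi-quasi-ellipticity and SG-ellipticity \cite{Sh,BBR,NRbook}. Each of them compares $p$ with a geometry of phase space chosen in advance.

Characterizations are much rarer. For $n=1$, Nicola and Rodino \cite{NR} proved that \eqref{reg} is equivalent to $|x\,{\rm Im}\,\xi_j(x)|\to\infty$, where $\xi_j(x)$ are the roots of $p$, provided these roots are asymptotically separated. Buzano and Oliaro \cite{BO} removed the separation when $m=2$ and treated second order twisted operators in $\R^2$. Both papers leave the problem in $\R^n$ open.

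An example in the spirit of \cite{GW} shows what can be expected when $n\ge2$. The operator
\[
(D_1^2+x_1^2)-\alpha(D_2^2+x_2^2),\qquad\alpha>0,
\]
is diagonal in the Hermite basis, with eigenvalues $2j+1-\alpha(2k+1)$. It is globally regular if $\alpha$ is an algebraic irrational, and it is not if $\alpha$ is a quotient of odd integers. Hence no semialgebraic condition on the coefficients can be equivalent to \eqref{reg}. We shall see that such a condition does exist if regularity is required to be insensitive to lower order terms.

To allow anisotropic problems, we fix positive integers $N_1,\dots,N_{2n}$, put $N_0=\max N_j$ and $\omega_j=N_0/N_j$, and set
\[
\jz=\Big(1+\sum_jz_j^{2N_j}\Big)^{1/(2N_0)},\qquad \Omega_z=\diag(\jz^{\omega_1},\dots,\jz^{\omega_{2n}}).
\]
Everything below is relative to this choice. The reader may keep in mind the isotropic case $N_j=1$, where $\jz=(1+|z|^2)^{1/2}$ and $\Omega_z=\jz I$.

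A H\"ormander metric $g$ on $\R^{2n}$, with Planck function $h$, is called \emph{admissible} if, for some $\epsilon>0$,
\begin{equation}\label{adm}
g_z(v)\gtrsim|\Omega_z^{-1}v|^2,\qquad h(z)\lesssim\jz^{-\epsilon}.
\end{equation}
A \emph{calculus for $p$} is a pair $(g,M)$, where $g$ is admissible, $M$ is a weight for $g$, and $p\in S(M,g)$. We write $H(\Lambda)$ for the Sobolev space attached to $g$ and a weight $\Lambda$. These notions are recalled in Section 2. A linear operator $E$ on $\cS'$ has \emph{order} $\Lambda$ if it is bounded from $H(\Lambda\jz^s)$ to $H(\jz^s)$ for all real $s$.

\begin{definition}\label{def}
The operator $P$ is \emph{stably regular} if there are a calculus $(g,M)$ for $p$ and a number $\theta<1$ such that $P+E$ is globally regular for every $E$ of order $Mh^\theta$.

The pair $(P,P^*)$ is stably regular if, for some calculus and some $\theta<1$, and for all $E,E'$ of order $Mh^\theta$, the conditions $u\in\cS'$, $(P+E)u\in\cS$ and $(P^*+E')u\in\cS$ imply $u\in\cS$.
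\end{definition}

The usual lower order terms, with symbols in $S(Mh,g)$, are among the allowed perturbations. No calculus is prescribed, and finding one is part of the problem.

Our condition compares two functions. The first is the least size of $p$ on a symplectic ball, per unit of symplectic area:
\begin{equation}\label{kappa}
\kappa(z)=\min\Big\{R^{-2}\sup_{|v|\le R}|p(z+Sv)|:\ S\in\Sp,\ R\ge1,\ R\|\Omega_z^{-1}S\|\le1\Big\}.
\end{equation}
The minimum is over a compact set, so $\kappa>0$.

For the second, write $p=p_1+ip_2$ with $p_1,p_2$ real, and $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. For $I=(i_1,\dots,i_k)\in\{1,2\}^k$, $k\ge1$, put $|I|=k$ and $p_I=\{p_{i_1},\{p_{i_2},\dots,p_{i_k}\}\dots\}$. The numbers $p_I(0)$ are polynomials in the coefficients of $p_1,p_2$. By Hilbert's basis theorem there is $J=J(n,m)$ such that those with $|I|\le J$ generate the same ideal as all of them. We set
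\[
\nu(z)=\max_{|I|\le J}|p_I(z)|^{1/|I|}.
\]
The condition is
\begin{equation}\label{cond}
\nu(z)/\kappa(z)\to+\infty\qquad\text{as }|z|\to+\infty.
\end{equation}

Since \eqref{cond} does not distinguish $p$ from $\bar p$, a sign hypothesis is needed for a single operator. Say that $p:\R^{2n}\to\C$ is \emph{open} at a zero $z$ if it maps every neighbourhood of $z$ onto a neighbourhood of $0$. We shall use either of the following:
\begin{gather}
p\text{ is not open at any real zero $z$ with $|z|$ large};\label{H1}\\
\{p_1,p_2\}\ge-C\kappa|p|\quad\text{for $|z|$ large}.\label{H2}
\end{gather}
Hypothesis \eqref{H1} holds if $p$ is real, if ${\rm Re}\,p\ge0$, or if the real zero set of $p$ is bounded.

\begin{theorem}\label{main}
For every $p$, the pair $(P,P^*)$ is stably regular if and only if \eqref{cond} holds. In particular \eqref{cond} is necessary for the stable regularity of $P$.

If \eqref{H1} or \eqref{H2} is satisfied, or if $n=1$, then $P$ is stably regular if and only if \eqref{cond} holds.
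\end{theorem}

There is no restriction on the multiplicity of the characteristics. For the operators considered in \cite{NR}, stable and global regularity turn out to coincide (Example \ref{ode}).

For formally self-adjoint operators the result takes the form of H\"ormander's characterization of hypoelliptic operators with constant coefficients \cite[Chapter XI]{H}, with a symplectic distance to the complex zeros. Let $R_p(z)$ be the supremum of the $R\ge0$ for which some $S\in\Sp$ satisfies $R\|\Omega_z^{-1}S\|\le1$ and
\[
p(z+Sv)\ne0\qquad\text{for all }v\in\C^{2n},\ |v|<R.
\]

\begin{theorem}\label{zeros}
For every $p$ the following are equivalent:
\begin{itemize}
\item[(a)] there is a calculus $(g,M)$ for $p$ with $|p|\gtrsim M$ for $|z|$ large;
\item[(b)] $R_p(z)\to+\infty$ as $|z|\to+\infty$.
\end{itemize}
They imply that $P$ is stably regular. If $p$ is real, they are equivalent to the stable regularity of $P$.
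\end{theorem}

Each of the classical conditions mentioned above is an instance of (a). Thus (b) identifies all the polynomial symbols that are elliptic in some admissible calculus. Both theorems rest on the following one.

\begin{theorem}\label{metric}
Every calculus for $p$ satisfies $Mh\gtrsim\kappa$. For every $\epsilon>0$ there is a calculus for $p$ with $Mh\lesssim\jz^\epsilon\kappa$, whose metric has the form
\begin{equation}\label{round}
g_z(v)=h(z)\,|S_z^{-1}v|^2,\qquad S_z\in\Sp.
\end{equation}
\end{theorem}

The difficulty is that the nearly optimal balls in \eqref{kappa} are far from unique, and may have very different shapes at the same point. They have to be selected in a slowly varying way. We use the geodesic convexity of norms along orbits, which goes back to Kempf and Ness \cite{KN}. The idea of testing symbols on symplectic boxes comes from Fefferman and Phong \cite{F}.

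Section 2 recalls the calculus and the rescaling to a single ball. In Section 3 we construct the metric. Section 4 contains the estimates in one ball. For a fixed symbol of finite type such estimates are classical, see \cite[Chapter XXVII]{H} and \cite{BCN,DSZ,Sj}. We need them uniformly when all brackets are nearly as small as $h$, so we prove them. Theorems \ref{main} and \ref{zeros} are proved in Section 5. Section 6 gives examples and an expression of $\kappa$ by finitely many invariants.

Two limits should be stated. We do not characterize \eqref{reg} itself: for instance the twisted Laplacian is globally regular \cite{BO} but not stably regular. Also, when $n\ge2$ and both \eqref{H1} and \eqref{H2} fail, our condition is necessary for the stable regularity of $P$ but in general not sufficient (Remark \ref{sign}).

\section{Microlocal reduction}

We refer to \cite[Chapter XVIII]{H} and \cite[Chapter 2]{L} for the Weyl calculus. Let $\sigma$ be the symplectic form, and let $g_z$ be a measurable field of positive definite quadratic forms. Put
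\begin{gather*}
g_z^\sigma(v)=\sup_{v'\ne0}\frac{\sigma(v,v')^2}{g_z(v')},\qquad h(z)^2=\sup_{v\ne0}\frac{g_z(v)}{g^\sigma_z(v)},\\
U_{z,r}=\{z':g_z(z'-z)\le r^2\}.
\end{gather*}
The metric is \emph{slowly varying} if $g_{z'}\asymp g_z$ for $z'\in U_{z,r_0}$, for some $r_0>0$. It is a \emph{H\"ormander metric} if moreover $h\le1$ and
\[
(g_{z'}/g_z)^{\pm1}\lesssim(1+g_z^\sigma(z'-z))^N
\]
for some $N$. A \emph{weight} is a positive function $\Lambda$ with the same two properties of slow variation and temperance. The class $S(\Lambda,g)$ consists of the smooth $a$ with $|a^{(j)}(z)|_{g_z}\le C_j\Lambda(z)$ for all $j$.

Since $|\partial_j\log\jz|\le\jz^{-\omega_j}$, we have
\begin{equation}\label{logz}
|\log\langle z+\Omega_zv\rangle-\log\jz|\lesssim|v|\qquad\text{for $|v|$ small}.
\end{equation}
So $\jz$ varies slowly for any metric satisfying \eqref{adm}. We take $r_0$ so small that $\langle z'\rangle\asymp\jz$ and $M(z')\asymp M(z)$ on $U_{z,r_0}$. In our setting temperance is automatic.

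\begin{lemma}\label{temp}
Let $g$ be slowly varying, with $h\le1$ and \eqref{adm}. Then $g$ is a H\"ormander metric, and $h\gtrsim\jz^{-N}$ for some $N$. Every slowly varying $\Lambda>0$ such that $\Lambda$ and $1/\Lambda$ are polynomially bounded is a weight.
\end{lemma}

\begin{proof}
By \eqref{adm} and duality, $\jz^{-N}|v|^2\lesssim g_z(v)\le g^\sigma_z(v)\lesssim\jz^N|v|^2$. This gives the bound on $h$. It also shows that the ratios to be estimated are bounded by powers of $\jz\langle z'\rangle$. They are bounded if $z'\in U_{z,r_0}$. Otherwise
\[
g_z^\sigma(z'-z)\ge h(z)^{-2}r_0^2\gtrsim\jz^{2\epsilon},\qquad|z'-z|^2\lesssim\jz^Ng_z^\sigma(z'-z),
\]
so $\jz\langle z'\rangle$ is bounded by a power of $1+g^\sigma_z(z'-z)$.
\end{proof}

Let $g$ be admissible. We use the Sobolev spaces of Bony and Chemin \cite{BC}; see also \cite[Section 2.6]{L}. For small $r$ there are functions $\varphi_z$, supported in $U_{z,r}$ and bounded in $S(1,g)$, with $\int\varphi_z\,|g_z|^{1/2}dz=1$. Here $|g_z|$ is the determinant. The space $H(\Lambda)$ consists of the $u\in\cS'$ with
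\[
\|u\|^2_{H(\Lambda)}=\int\Lambda(z)^2\|\varphi_z^wu\|^2\,|g_z|^{1/2}dz<\infty,
\]
where $\|\cdot\|$ is the $L^2$ norm. It does not depend on the partition. For any measurable family $\psi_z$ with the same support and boundedness properties,
\begin{equation}\label{bessel}
\int\Lambda(z)^2\|\psi_z^wu\|^2\,|g_z|^{1/2}dz\lesssim\|u\|^2_{H(\Lambda)}.
\end{equation}
We have $H(1)=L^2$, and the dual of $H(\Lambda)$ is $H(1/\Lambda)$. If $a\in S(\Lambda,g)$, then $a^w$ maps $H(\Lambda')$ to $H(\Lambda'/\Lambda)$, with norm controlled by a seminorm of $a$. The spaces $H(\jz^s)$ have intersection $\cS$ and union $\cS'$.

Consider two bounded families of symbols with disjoint supports. All terms in the expansion of their Weyl products vanish. By \eqref{adm} these products are therefore bounded in $S(\jz^{-N},g)$ for every $N$. If one factor is supported in $U_{z,r_0}$, it may first be multiplied by any power of $\jz$. Hence the product is $O(\jz^{-\infty})$ in $\cS(\R^{2n})$. We call such terms \emph{negligible}.

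Now let $(g,M)$ be a calculus for $p$. Fix $z$ and write $h=h(z)$, $M=M(z)$. By symplectic diagonalization of $g_z$ there is $S_z\in\Sp$ with $g_z(S_zv)\le h|v|^2$. Set
\begin{equation}\label{resc}
z'=z+h^{-1/2}S_zv,\qquad q_z(v)=p(z')/M.
\end{equation}
The $q_z$ form a bounded set of polynomials of degree at most $m$, and
\begin{equation}\label{brack}
(q_z)_I(v)=h\,\frac{p_I(z')}{(Mh)^{|I|}}.
\end{equation}
Write $\Op(c)=c(\sqrt h\,\cdot)^w$ for the semiclassical quantization. By symplectic invariance there is a unitary operator $\mathcal U_z$ such that
\[
\mathcal U_z^{-1}a^w\,\mathcal U_z=\Op(c)\qquad\text{whenever }c(v)=a(z').
\]

By \eqref{adm}, $\|\Omega_z^{-1}S_z\|\lesssim h^{1/2}$. So for large $|z|$ the pair $S=S_z$, $R=ch^{-1/2}$ is allowed in \eqref{kappa}, if $c>0$ is a small constant. Therefore
\begin{equation}\label{lower}
\kappa\lesssim Mh,
\end{equation}
which is the first assertion of Theorem \ref{metric}.

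\section{Construction of the metric}

Symplectic balls centred at the origin are parametrized by
\[
\mathcal Y=\big(\Sp/{\rm U}(n)\big)\times\R.
\]
To $y=(S,\rho)$ we attach the matrix $L_y=e^\rho S$, defined up to an orthogonal factor on the right. We give $\mathcal Y$ the product of the symmetric metric and the Euclidean metric. Its geodesics are the curves $t\mapsto(Se^{tK},\rho+t\rho')$, with $K$ symmetric and in the symplectic Lie algebra. Their squared speed is ${\rm tr}\,K^2+\rho'^2$.

The space $\mathcal Y$ is complete, simply connected and nonpositively curved \cite[Chapter II.10]{BH}. Hence, with $o=(I,0)$, every geodesic $y_t$, $0\le t\le1$, satisfies
\begin{equation}\label{cat}
\dist(o,y_t)^2\le(1-t)\dist(o,y_0)^2+t\dist(o,y_1)^2-t(1-t)\dist(y_0,y_1)^2.
\end{equation}
Using the Euclidean norm of tensors, define
\[
M(z,y)=\Big(\sum_{j=0}^m|p^{(j)}(z)\circ L_y|^2\Big)^{1/2}\asymp\sup_{|v|\le1}|p(z+L_yv)|.
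\]

\begin{lemma}\label{convex}
The function $y\mapsto\log M(z,y)$ is convex along geodesics, and Lipschitz with constant $2m$. Moreover
\[
|\log M(z+L_yv,y)-\log M(z,y)|\le|v|.
\]
For every invertible matrix $\Omega$, the function $y\mapsto\log\|\Omega^{-1}L_y\|$ is convex.
\end{lemma}

\begin{proof}
Along a unit speed geodesic, $L_{y_t}=L_{y_0}e^{tK'}$ with $K'$ symmetric and $\|K'\|\le2$. In an orthonormal eigenbasis of $K'$ we find
\[
M(z,y_t)^2=\sum_k c_ke^{2\lambda_kt},\qquad c_k\ge0,\quad|\lambda_k|\le2m.
\]
This gives the first assertion. The same argument shows that $\log|\ell\circ L_y|$ is convex for a linear form $\ell\neq0$, and a supremum of such functions gives the last assertion. Finally, the derivative of $p^{(j)}(z)\circ L_y$ in the direction $L_yv$ has norm at most $|v|\,|p^{(j+1)}(z)\circ L_y|$. So the derivative of $M(\cdot,y)$ in that direction is at most $|v|M(\cdot,y)$ in absolute value.
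\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
In this proof $C$ depends only on $n$, $m$ and the $N_j$. Fix $0<\eta\le1/4$. Put $\tau=\tau(z)=\log(A\jz)$, with $A$ so large that $1\le\tau\le e^{\eta\tau/2}$ for all $z$. Consider
\[
\mathcal C_\tau=\big\{y=(S,\rho):\ \rho\ge\eta\tau,\ \ \log\|\diag(e^{-\omega_j\tau})L_y\|\le0\big\}.
\]
This set is compact and convex, and lies within distance $C\tau$ of $o$. The point $y^*=(I,\tau/2)$ satisfies both constraints with margin $\tau/4$, and the constraints are Lipschitz in $\tau$. Moving a point a fraction $C|\tau-\tau'|/\tau$ of the way to $y^*$, we see that
\begin{equation}\label{haus}
\mathcal C_\tau\text{ and }\mathcal C_{\tau'}\text{ have Hausdorff distance at most }C|\tau-\tau'|
\end{equation}
when $|\tau-\tau'|$ is small.

Let $y_z=(S_z,\rho_z)$ be the minimum point on $\mathcal C_{\tau(z)}$ of
\[
\Phi_z(y)=\log M(z,y)-2\rho+\frac\eta{\tau(z)}\dist(o,y)^2.
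\]
By Lemma \ref{convex} and \eqref{cat} it is unique, and
\begin{equation}\label{strong}
\Phi_z(y)\ge\Phi_z(y_z)+\frac\eta\tau\dist(y,y_z)^2,\qquad y\in\mathcal C_\tau.
\end{equation}
We define
\[
g_z(v)=\tau(z)^2|L_{y_z}^{-1}v|^2,\qquad M(z)=M(z,y_z).
\]
Then \eqref{round} holds with $h=\tau^2e^{-2\rho_z}\le e^{-\eta\tau}$. The second constraint in $\mathcal C_\tau$ gives the first inequality in \eqref{adm}. Clearly $|p^{(j)}(z)|_{g_z}\le M(z)$. Both $M$ and $1/M$ are polynomially bounded, since this is true of $M(z,o)$ and $\dist(o,y_z)\le C\tau$.

\emph{Slow variation.} We claim that there is $c>0$ such that, for $0<d\le1$,
\begin{equation}\label{slow}
z'=z+L_{y_z}v,\quad|v|\le cd^2/\tau\quad\Longrightarrow\quad\dist(y_{z'},y_z)\le2d.
\end{equation}
Put $\tau'=\tau(z')$. By \eqref{logz}, $|\tau'-\tau|\lesssim|v|$. Let $y'\in\mathcal C_{\tau'}$ satisfy $\dist(y',y_z)\le2$. Then $|L_{y'}^{-1}(z'-z)|\lesssim|v|$. By \eqref{haus} there is $y''\in\mathcal C_\tau$ with $\dist(y',y'')\lesssim|v|$. For any such $y''$, Lemma \ref{convex} and the bound $\dist(o,y'')\le C\tau$ give
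\begin{equation}\label{close}
|\Phi_{z'}(y')-\Phi_z(y'')|\lesssim|v|.
\end{equation}

Choose $\hat y\in\mathcal C_{\tau'}$ with $\dist(\hat y,y_z)\lesssim|v|$. Suppose $y'\in\mathcal C_{\tau'}$ and $\dist(y',\hat y)=d$. If $c$ is small, then $\dist(y'',y_z)\ge d/2$. By \eqref{strong}, and \eqref{close} applied to the pairs $(y',y'')$ and $(\hat y,y_z)$,
\[
\Phi_{z'}(y')\ge\Phi_{z'}(\hat y)+\frac{\eta d^2}{4\tau}-O(|v|)>\Phi_{z'}(\hat y).
\]
Since $\Phi_{z'}$ is convex, its minimum over all of $\mathcal C_{\tau'}$ is attained within distance $d$ of $\hat y$. This proves \eqref{slow}.

In particular $y_z$ is continuous in $z$. Taking $d=1$, we get $g_{z'}\asymp g_z$ and $M(z')\asymp M(z)$ on $U_{z,c}$. By Lemma \ref{temp}, $(g,M)$ is a calculus for $p$.

\emph{Optimality.} Let $(S,R)$ realize $\kappa(z)$. Move $(S,\log R)$ a fraction $2\eta$ of the way to $y^*$. The resulting point $y$ lies in $\mathcal C_\tau$, and the distance travelled is at most $C\eta\tau$. Hence
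\[
M(z)h(z)\le\tau^2e^{\Phi_z(y_z)}\le\tau^2e^{\Phi_z(y)}\le C\tau^2e^{C\eta\tau}\kappa(z).
\]
As $C$ is independent of $\eta$, it suffices to take $C\eta<\epsilon$.
\end{proof}

Under \eqref{cond} we refine this metric by the Calder\'on--Zygmund procedure of Beals and Fefferman \cite{BF}. We write $B_r$ for the Euclidean ball of radius $r$ about $0$.

\begin{proposition}\label{good}
Assume \eqref{cond}. There are a calculus for $p$ of the form \eqref{round} and numbers $r_0,\epsilon>0$ such that, for $|z|$ large,
\[
\max_{|I|\le J}|(q_z)_I|\ge h(z)^{1-\epsilon}\ \text{ on }B_{r_0},\qquad|q_z(0)|+|dq_z(0)|^2\ge1/2.
\]
\end{proposition}

\begin{proof}
The function $\nu/\kappa$ is semialgebraic. By the Tarski--Seidenberg theorem it grows at least like a positive power of $\jz$. So Theorem \ref{metric} gives a calculus and a number $\gamma>0$ with
\begin{equation}\label{gain}
\nu\ge\jz^\gamma Mh\qquad\text{for $|z|$ large}.
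\end{equation}

By induction, every bracket $q_I$ with $|I|\ge2$ lies in the square of the ideal generated by the first derivatives of $q_1,q_2$. Together with \eqref{brack} and \eqref{gain}, this gives
\begin{equation}\label{cz}
|q_z(0)|+|dq_z(0)|^2\gtrsim\jz^\gamma h\qquad\text{for $|z|$ large}.
\end{equation}
Put
\[
\mu(z)^2=h(z)+|q_z(0)|+|dq_z(0)|^2,\qquad g'=g/\mu^2,\qquad M'=\mu^2M.
\]
The function $\mu$ is bounded. For $|v|\le c\mu$ we have $|dq_z(v)-dq_z(0)|\lesssim c\mu$ and $|q_z(v)-q_z(0)|\lesssim c\mu^2$. Taking $c$ small, we see that $\mu$, $g'$ and $M'$ vary slowly for $g'$.

The new Planck function is $h'=h/\mu^2\le1$, and $h'\lesssim\jz^{-\gamma}$ by \eqref{cz}. The new rescaled polynomials are $\mu^{-2}q_z(\mu v)$. They are bounded, and by \eqref{cz} they satisfy the second inequality of the statement. By Lemma \ref{temp}, $(g',M')$ is a calculus for $p$.

Since $M'h'=Mh$, inequality \eqref{gain} persists. By \eqref{brack} and slow variation, the largest bracket is $\gtrsim\jz^\gamma h'$ at each point of a fixed ball $B_{r_0}$. As $h'\gtrsim\jz^{-N}$, the first inequality follows.
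\end{proof}

\section{Estimates in a single ball}

In this section $q=q_1+iq_2$ ranges over a bounded set of polynomials of degree at most $m$, and $h>0$ is small. All estimates are uniform in $q$ and $h$. We fix $\zeta\in C_0^\infty(B_{r_0})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{r_0/2}$, and put
\[
A_j=\Op(\zeta q_j),\qquad j=1,2.
\]

Let $S(1)$ be the space of functions bounded with all their derivatives. If $c\ge0$ is bounded in $S(1)$, then $|dc|^2\lesssim c$, and $\Op(c)\ge-Ch^2$ by the Fefferman--Phong inequality \cite[Theorem 18.6.8]{H}. We also use the sharp G\aa rding inequality in the form
\begin{equation}\label{garding}
c\ge0,\quad|\partial^\alpha c|\le C_\alpha h^{1-|\alpha|/2}\ \ (|\alpha|\ge2)\quad\Longrightarrow\quad\Op(c)\ge-Ch.
\end{equation}
Indeed, by the Calder\'on--Vaillancourt theorem the anti-Wick quantization of such a $c$ differs from $\Op(c)$ by $O(h)$.

We begin with a nilpotent approximation in the spirit of \cite{RS}. Let $\mathfrak f=\bigoplus_{k\ge1}\mathfrak f_k$ be the free real Lie algebra on $X_1,X_2$. It is spanned by the iterated brackets $X_I$. Given $0<T\le1$, let $F$ be the linear map from $\mathfrak f$ to bounded self-adjoint operators determined by
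\[
F(X_j)=TA_j,\qquad F([Y,Y'])=\tfrac ih[F(Y),F(Y')].
\]
By the symbolic calculus,
\begin{equation}\label{FI}
F(X_I)=T^{|I|}\Op\big((\zeta q)_I+O(h^2)\big),
\end{equation}
with remainder in $S(1)$. Fix an integer $s$. We identify $\mathfrak n=\mathfrak f_1\oplus\dots\oplus\mathfrak f_s$ with the nilpotent quotient of $\mathfrak f$ of step $s$, and give it the Campbell--Hausdorff group law $Y\cdot Y'$. For $Y\in\mathfrak n$ and $f\in C_0^\infty(\mathfrak n)$ put
\[
\pi(Y)=e^{iF(Y)/h},\qquad\pi(f)=\int f(Y)\pi(Y)\,dY.
\]

\begin{lemma}\label{rep}
Let $W,Y$ lie in a bounded subset of $\mathfrak n$, and let $\widetilde W$ be the right invariant vector field generated by $W$. Then, in operator norm,
\begin{align}
\pi(W\cdot Y)&=\pi(W)\pi(Y)+O(T^{s+1}/h),\label{rep1}\\
F(W)\pi(f)&=ih\,\pi(\widetilde Wf)+O(T^{s+1}).\label{rep2}
\end{align}
\end{lemma}

\begin{proof}
By Duhamel's formula, the derivative of $\pi$ at $Y$ in the direction $Z$ is
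\[
\frac ih\int_0^1\pi(tY)F(Z)\pi(-tY)\,dt\ \pi(Y).
\]
The $k$th derivative of the integrand is $\pi(tY)F((\ad Y)^kZ)\pi(-tY)$, with brackets taken in $\mathfrak f$. By \eqref{FI}, components of degree larger than $s$ contribute $O(T^{s+1})$. Taylor's formula then shows that the integral equals $F(Z')+O(T^{s+1})$, where $Z'=\sum_k(\ad Y)^kZ/(k+1)!$ is computed in $\mathfrak n$. For $Z=\widetilde W(Y)$ we have $Z'=W$. Thus
\[
\widetilde W\pi(Y)=\tfrac ihF(W)\pi(Y)+O(T^{s+1}/h).
\]
Integration along $t\mapsto(tW)\cdot Y$ gives \eqref{rep1}. Integration by parts against $f$ gives \eqref{rep2}.
\end{proof}

\begin{proposition}\label{est}
Let $0<\epsilon\le1$, $C_0>0$ and $\delta=\epsilon/(4J+3)$. There is $r>0$ such that the following holds for each $\chi\in C_0^\infty(B_r)$ with $0\le\chi\le1$ and all small $h$. If
\begin{equation}\label{big}
\max_{|I|\le J}|q_I|\ge h^{1-\epsilon}\quad\text{on }B_{r_0},
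\end{equation}
then for all $u\in L^2$
\begin{equation}\label{est1}
h^{1-\delta}\|u\|\le\|A_1u\|+\|A_2u\|+\|\Op(1-\chi)u\|.
\end{equation}
Suppose in addition that one of the following holds:
\begin{itemize}
\item[(i)] $\{q_1,q_2\}\ge-C_0|q|$ on $B_{r_0}$;
\item[(ii)] $q$ is not open at any zero in $B_{r_0}$, and $|q(0)|+|dq(0)|^2\ge1/2$.
\end{itemize}
Then
\begin{equation}\label{est2}
h^{1-\delta}\|u\|\le\|(A_1+iA_2)u\|+\|\Op(1-\chi)u\|.
\end{equation}
\end{proposition}

\begin{proof}
We take $r\le r_0/8$ and put $\lambda=h^{1-\delta}$, $T=h^{2\delta}$. In each case we suppose that $\|u\|=1$ and that the right-hand side is less than $\lambda$, and derive a contradiction.

\emph{Proof of \eqref{est1}.} We use only $\|A_ju\|\lesssim\lambda$ and $\|\Op(1-\chi)u\|\le\lambda$. Choose $s\ge J$ with $T^{s+1}\le h^2$. For bounded $t$,
\[
\|\pi(tX_j)u-u\|\lesssim T\lambda/h=h^\delta.
\]
Every $Y$ in a bounded subset of $\mathfrak n$ is a product of boundedly many elements $tX_j$ with $t$ bounded \cite[Lemma 1.40]{FS}. So \eqref{rep1} gives $\pi(Y)u=u+O(h^\delta)$.

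Fix $f$ with $\int f=1$, and let $u'=\pi(f)u=u+O(h^\delta)$. By \eqref{rep2} and \eqref{FI},
\[
\|\Op((\zeta q)_I)u'\|\lesssim hT^{-J},\qquad|I|\le J.
\]
The symbol $\sum_{|I|\le J}(\zeta q)_I^2-h^{2-2\epsilon}\chi^2$ is nonnegative by \eqref{big}. Since $\Op(c^2)=\Op(c)^2+O(h^2)$ for $c$ bounded in $S(1)$, the Fefferman--Phong inequality applied to $u'$ gives $h^{2-2\epsilon}\lesssim h^2T^{-2J}$. This is false for small $h$, because $2J\delta<\epsilon$.

\emph{Proof of \eqref{est2} under} (i). We have $\{\zeta q_1,\zeta q_2\}\ge-C|\zeta q|$. Hence $\frac12|\zeta q|^2+h\{\zeta q_1,\zeta q_2\}+C'h^2\ge0$. The Fefferman--Phong inequality yields
\[
\|A_1u\|^2+\|A_2u\|^2\le2\|(A_1+iA_2)u\|^2+O(h^2),
\]
and the previous argument applies.

\emph{Proof of \eqref{est2} under} (ii). We proceed in three steps.

\emph{Step 1: reduction to a dissipative symbol.} We show that, for a suitable $r$, there is a smooth function $e$ on $B_{4r}$, with $|e|\ge1$ and uniformly bounded derivatives, such that ${\rm Im}(eq)\ge0$.

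Let $c_1$ be a small constant. If $|q(0)|\ge c_1$, we take $e$ constant and $r$ so small that ${\rm Im}(eq)\ge c_1/2$ on $B_{4r}$.

Otherwise, after multiplying $q$ by $i$ if necessary, $|dq_1(0)|\ge1/4$. Complete $q_1$ by linear functions $y$ to coordinates $(q_1,y)$. If $c_1$ and $r$ are small, we may use them on a set $\{|q_1|<c_2,\ |y|<c_2\}$ lying between $B_{4r}$ and $B_{r_0}$, with uniform bounds. Let $G(y)$ be the restriction of $q_2$ to $q_1=0$.

The function $G$ does not take both signs. If it did, then by analyticity the closures of $\{G>0\}$ and $\{G<0\}$ would cover the ball $|y|<c_2$, and so would meet at a point $y_0$. The intermediate value theorem on the slices $q_1={\rm const}$ would then show that $q$ is open at its zero $(0,y_0)$.

Replacing $q$ by $-q$ if necessary, we have $G\ge0$. Write $q_2=G+c\,q_1$ with $c$ smooth and real. Then $e=1-ic$ satisfies ${\rm Im}(eq)=G$.

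In both cases put $a+ib=\zeta_1eq$, where $0\le\zeta_1\in C_0^\infty(B_{4r})$ equals $1$ on $B_{3r}$. Then $b\ge0$, and $Q=\Op(a+ib)$ satisfies $\|Qu\|\lesssim\lambda$. Consequently
\begin{equation}\label{small}
(\Op(b)u,u)\lesssim\lambda,\qquad(\Op(a^2+b^2)u,u)\lesssim\lambda,\qquad\|\Op(\partial_jb)u\|^2\lesssim\lambda.
\end{equation}
The last bound follows from the first, from $|db|^2\lesssim b$, and from \eqref{garding}.

\emph{Step 2: propagation.} Put $\eta=h^{1-2\delta}$. Fix a smooth $\psi$ with $0\le\psi\le1$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0\le t\le T$ let
\[
b_t=b\circ\exp(tH_a),\qquad f_t=\psi(b_t/\eta),\qquad f_*=\psi((a^2+b^2)/\eta),
\]
where $H_a=\{a,\cdot\}$. Since $|dc|^2\lesssim c$ for $c=b_t$ and for $c=a^2+b^2$, the derivatives of order $k$ of $f_t$ and $f_*$ are $O(\eta^{-k/2})$. The symbolic calculus applies to such functions, with gain $h/\eta=h^{2\delta}$. Applying \eqref{garding} to $b-\eta f_0^2$ and to $a^2+b^2-\eta f_*^2$, we get from \eqref{small}
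\[
\|\Op(f_0)u\|^2+\|\Op(f_*)u\|^2\lesssim\lambda/\eta=h^\delta.
\]

Write $F_t=\Op(f_t)$. For $c=a$ and $c=b$,
\[
\tfrac ih[\Op(c),F_t]=\Op(\{c,f_t\})+O(h^2\eta^{-3/2}).
\]
Up to $O(h/\eta)$, the operator $\Op(\{b,f_t\})$ is a sum of terms $\pm\Op(\partial_kf_t)\Op(\partial_jb)$. So \eqref{small} gives $\|[\Op(b),F_t]u\|\lesssim h$. Since $\partial_tf_t=\{a,f_t\}$, we obtain
\begin{align*}
\frac d{dt}\|F_tu\|^2&=\frac2h{\rm Re}\,(i[Q,F_t]u,F_tu)+O(1)\\
&=-\frac2h(\Op(b)F_tu,F_tu)+O(\lambda/h)\le C\lambda/h.
\end{align*}
As $T\lambda/h=h^\delta$, it follows that $\|F_tu\|^2\lesssim h^\delta$ for $0\le t\le T$.

\emph{Step 3: a point where all brackets are small.} Choose $N\ge J$ with $T^{N+1}\le\eta$, and let $t_k=kT/N$ for $0\le k\le N$. The symbol
\[
\Sigma=(1-\chi)^2+f_*^2+\sum_kf_{t_k}^2
\]
satisfies $(\Op(\Sigma)u,u)=o(1)$. By \eqref{garding} applied to $\eta(\Sigma-1)$, it cannot be at least $1$ everywhere. So there is $v_0\in B_r$ with $|q(v_0)|\lesssim\eta^{1/2}$ and $b_{t_k}(v_0)\le2\eta$ for all $k$. This excludes the case $|q(0)|\ge c_1$.

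In the other case there is $v_1$ with $q_1(v_1)=0$ and $|v_1-v_0|\lesssim\eta^{1/2}$. The functions $\sqrt{b_t}$ are uniformly Lipschitz, so
\[
b_{t_k}(v_1)\lesssim\eta,\qquad|db_{t_k}(v_1)|\lesssim\eta^{1/2},\qquad|a(v_1)|\lesssim b(v_1)\lesssim\eta.
\]
Now $b_t=\sum_{j\le N}t^jH_a^jb/j!+O(\eta)$ in $C^1$. Lagrange interpolation at the $t_k$ gives
\[
|H_a^jb(v_1)|\lesssim\eta T^{-j},\qquad|dH_a^jb(v_1)|\lesssim\eta^{1/2}T^{-j},\qquad j\le N.
\]

By the Jacobi identity, each bracket of $a,b$ of length between $2$ and $J$ is a linear combination of the functions $H_a^jb$, $j<J$, and of iterated brackets of these functions. The latter lie in the square of the ideal generated by the first derivatives of the $H_a^jb$. Hence all brackets of $a,b$ of length at most $J$ are $O(\eta T^{-2J})$ at $v_1$.

Near $v_1$, the functions $q_1,q_2$ are combinations of $a,b$ with smooth coefficients. By the Leibniz rule, each $q_I$ with $|I|\le J$ is then a combination of those brackets. Therefore $|q_I(v_1)|\lesssim h^{1-(4J+2)\delta}$, which contradicts \eqref{big}.
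\end{proof}

The next result is a converse, and needs no sign hypothesis.

\begin{proposition}\label{quasi}
Suppose that $|q_I(0)|\le C_0h$ for $|I|\le J$, and let $0<\delta<1/2$. For small $h$ there is $u\in L^2$ with
\[
\|u\|=1,\qquad\|A_1u\|+\|A_2u\|\le h^{1-2\delta}.
\]
Moreover $u$ is concentrated at the origin: $\|\Op(c)u\|=O(h^\infty)$ whenever $c$ is bounded in $S(1)$ and vanishes on a fixed neighbourhood of $0$.
\end{proposition}

\begin{proof}
By the choice of $J$, we have $q_I(0)=O(h)$ for every $I$. Put $T=h^\delta$. Choose an integer $k>n/\delta$, and then $s$ with $T^s\le h^{2k}$. Let $\phi$ be the standard normalized Gaussian, and let $0\le f\in C_0^\infty(\mathfrak n)$ equal $1$ near $0$. We first prove that $u_0=\pi(f)\phi$ satisfies
\begin{equation}\label{nonzero}
\|u_0\|\gtrsim h^n.
\end{equation}

For $Y$ in the support of $f$, write $\pi(Y)=\exp(i\mathcal H^w)$. By \eqref{FI}, the symbol $\mathcal H$ is real, $\mathcal H(0)=O(T)$, and all its derivatives of order at least $2$ are $O(T)$. The covector $d\mathcal H(0)$ is linear in $Y$. Its length $\lambda=\lambda(Y)$ is $O(Th^{-1/2})$.

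We use the usual description of a propagated coherent state; see \cite{CR}. Let $y_t$, $0\le t\le1$, be the trajectory of $-H_{\mathcal H}$ issued from $0$, and let $\mathcal T(y)$ be the unitary Weyl translation by $y$. Then
\[
e^{it\mathcal H^w}\phi=e^{i\vartheta_t}\mathcal T(y_t)\phi_t,\qquad\partial_t\phi_t=ib_t^w\phi_t,\qquad\phi_0=\phi,\quad\vartheta_0=0,
\]
where
\[
b_t(y)=\mathcal H(y_t+y)-\mathcal H(y_t)-d\mathcal H(y_t)y,\qquad|\dot\vartheta_t|\le|\mathcal H(y_t)|+|\sigma(\dot y_t,y_t)|.
\]
We have $\dot y_t=\dot y_0+O(T\lambda)$ and $\mathcal H(y_t)=\mathcal H(0)$. Hence
\[
|y_1|=\lambda(1+O(T)),\qquad\vartheta_1=O(T(1+\lambda^2)).
\]
The real symbol $b_t$ vanishes to second order at $0$, and its derivatives of order at least $2$ are $O(T)$. Commuting the equation with the operators $x^\alpha D^\beta$ and using Gronwall's lemma, we see that $\phi_t$ is bounded in $\cS$. The equation then gives $\phi_1=\phi+O(T)$ in $\cS$. Since $(\mathcal T(y)\phi,\phi)=e^{-|y|^2/4}$, we conclude that
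\begin{equation}\label{overlap}
(\pi(Y)\phi,\phi)=e^{-\lambda^2/4}+O\big(T(1+\lambda)^{-2n-1}\big).
\end{equation}

The map $Y\mapsto d\mathcal H(0)$ has at most $2n$ nonzero singular values $s_j$, all $O(h^{-1/2})$. In a fixed ball of $\mathfrak n$ about $0$, the set $\{\lambda\le t\}$ has volume comparable to $V(t)=\prod_j\min(1,t/s_j)$. We have $V(1)\gtrsim h^n$, and $V(t)\le t^{2n}V(1)$ for $t\ge1$. Integrating \eqref{overlap} against $f$ therefore gives
\[
{\rm Re}\,(u_0,\phi)\ge(c-CT)V(1),
\]
which proves \eqref{nonzero}.

Let $\Delta=A_1^2+A_2^2$ and $u_j=\Delta^ju_0$. Iterating \eqref{rep2} with $W=X_1,X_2$, we get
\[
\|u_k\|\lesssim(h/T)^{2k}+T^s\lesssim h^{k(2-2\delta)}.
\]
Since $k\delta>n$, comparison with \eqref{nonzero} shows that $\|u_{j+1}\|\le h^{2-3\delta}\|u_j\|$ for some $j<k$. For the first such $j$ we have $\|u_j\|\gtrsim h^{n+2k}$. The vector $u=u_j/\|u_j\|$ satisfies
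\[
\|A_1u\|^2+\|A_2u\|^2=(\Delta u,u)\le h^{2-3\delta}.
\]

Finally, $\sqrt h\,|y_1|=O(T)$ and $\phi_1$ is bounded in $\cS$, so $u_0$ is concentrated at the origin. This property is preserved by $\Delta$, and by multiplication by a factor that is polynomially bounded in $1/h$.
\end{proof}

\section{Proof of the main results (Theorems \ref{main} and \ref{zeros})}

\subsection{Sufficient condition}
Assume \eqref{cond}. Suppose first that $n=1$. An unbounded real zero set of $p$ would contain smooth arcs arbitrarily far away. If two functions vanish on an arc in the plane, so does their Poisson bracket. Thus $\nu$ would vanish on these arcs, contrary to \eqref{cond}. So \eqref{H1} holds when $n=1$.

Assume now \eqref{H1} or \eqref{H2}, and take the calculus of Proposition \ref{good}. For large $|z|$, the polynomial $q_z$ satisfies \eqref{big} with $h=h(z)$. Under \eqref{H1} it satisfies hypothesis (ii) of Proposition \ref{est}. Under \eqref{H2} it satisfies (i), by \eqref{brack} and \eqref{lower}. Choose $\chi=1$ on $B_{r/2}$, and a partition of unity $\varphi_z$ supported in $U_{z,r/4}$.

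Let $u\in\cS'$. We apply \eqref{est2} to $\mathcal U_z^{-1}\varphi_z^wu$. The terms containing $1-\chi$ or $1-\zeta$ are negligible, so for large $|z|$
\[
M(z)h(z)^{1-\delta}\|\varphi_z^wu\|\le\|P\varphi_z^wu\|+O(\jz^{-\infty}).
\]
Since $p$ is a polynomial, the expansion of the commutator is finite. Thus $[P,\varphi_z^w]=M(z)h(z)\psi_z^w$, with $\psi_z$ supported in $U_{z,r/4}$ and bounded in $S(1,g)$. We multiply by $\jz^s$, square, integrate and use \eqref{bessel}. The result is
\begin{equation}\label{subell}
u\in H(Mh\jz^s),\quad Pu\in H(\jz^s)\quad\Longrightarrow\quad u\in H(Mh^{1-\delta}\jz^s).
\end{equation}

Put $\theta=1-\delta/2$. Let $E$ have order $Mh^\theta$, and suppose $(P+E)u\in\cS$. For some $s$ we have $u\in H(Mh^\theta\jz^s)$. Then $Pu\in H(\jz^s)$. By \eqref{subell} and \eqref{adm},
\[
u\in H(Mh^{\theta-\delta/2}\jz^s)\subset H(Mh^\theta\jz^{s+\gamma}),
\]
with $\gamma>0$ independent of $s$. Iterating, we get $u\in\cS$. So $P$ is stably regular.

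For the pair $(P,P^*)$ we use \eqref{est1}, which needs no sign hypothesis. It gives \eqref{subell} with the additional premise $P^*u\in H(\jz^s)$, and the same iteration applies.

\subsection{Necessary condition}
Suppose that \eqref{cond} fails. Let $(g,M)$ be any calculus for $p$, and let $\theta<1$. Fix $\theta'$ with $\max(\theta,0)<\theta'<1$. By \eqref{lower} there are points $z_k\to\infty$ with $\nu(z_k)\lesssim M_kh_k$, where $M_k=M(z_k)$ and $h_k=h(z_k)$. Passing to a subsequence, we may assume that $\langle z_k\rangle\ge2^k$ and that the balls $U_{z_k,r_0}$ are disjoint.

By \eqref{brack}, Proposition \ref{quasi} applies to $q_{z_k}$, with $h=h_k$ and $1-2\delta=\theta'$. We discard finitely many $k$ and call $e_k$ the resulting unit vectors. Let $\Theta_k$ be cutoffs, bounded in $S(1,g)$, supported in $U_{z_k,r_0/2}$ and equal to $1$ on $U_{z_k,r_0/4}$. Put
\[
u_k=\Theta_k^w\,\mathcal U_{z_k}e_k\in\cS.
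\]

In the variable $v$ of \eqref{resc}, the symbols of $\Theta_k^w$ and of $M_k^{-1}P\Theta_k^w$ are bounded in $S(1)$. On a fixed neighbourhood of $0$ they equal $1$ and $q_{z_k}$, respectively. Since $e_k$ is concentrated at the origin,
\[
\|u_k\|\to1,\qquad\|Pu_k\|\lesssim M_kh_k^{\theta'}.
\]
For every weight $\Lambda$ it follows that
\begin{equation}\label{norms}
\|u_k\|_{H(\Lambda)}\lesssim\Lambda(z_k),\qquad\|Pu_k\|_{H(\Lambda)}\lesssim\Lambda(z_k)M_kh_k^{\theta'}.
\end{equation}
Indeed, $\Theta_k/\Lambda(z_k)$ is bounded in $S(1/\Lambda,g)$. For the second bound, apply a slightly larger cutoff to $Pu_k$; the error is negligible.

Define
\[
Ef=-\sum_k\frac{(f,u_k)}{\|u_k\|^2}\,Pu_k.
\]
By \eqref{norms} and duality, the $k$th term has norm $O(h_k^{\theta'-\theta})$ from $H(Mh^\theta\jz^s)$ to $H(\jz^s)$. These norms are summable, so $E$ has order $Mh^\theta$.

The series $u=\sum u_k$ converges in $H(\jz^{-1})$. The supports of the $\Theta_k$ are disjoint, so $(u_j,u_k)=O(\langle z_j\rangle^{-N}\langle z_k\rangle^{-N})$ for $j\ne k$ and every $N$. Hence
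\[
(u,u_k)=\|u_k\|^2+O(\langle z_k\rangle^{-\infty}).
\]
Together with \eqref{norms}, this gives
\[
(P+E)u=\sum_k\Big(1-\frac{(u,u_k)}{\|u_k\|^2}\Big)Pu_k\in\cS.
\]
On the other hand $u\notin\cS$, because $(u,u_k)\to1$ while $u_k\to0$ in $H(\jz^{-1})$.

The bounds \eqref{norms} also hold for $P^*u_k$. So the same $u$ satisfies $(P^*+E')u\in\cS$ for an analogous $E'$. Neither $(P,P^*)$ nor $P$ is stably regular, and Theorem \ref{main} is proved.\qed

\subsection{Complex zeros}
We now prove Theorem \ref{zeros}. If (a) holds, the bounded polynomials $q_z$ satisfy $|q_z(0)|\gtrsim1$ for large $|z|$. They have no zeros in a fixed complex ball, so $R_p\gtrsim h^{-1/2}$. This gives (b).

Suppose that $p(z+Sv)\ne0$ for complex $|v|<R$. Factoring $t\mapsto p(z+tSv)$, we get
\begin{equation}\label{harnack}
|p(z+Sv)|\le2^m|p(z)|,\qquad|v|\le R.
\end{equation}
Thus (b) implies that $p$ has no large real zeros and that $\kappa=o(|p|)$. Hence \eqref{H1} and \eqref{cond} hold, and $P$ is stably regular. For the same reason (b) implies \eqref{cond} for the real polynomial $|p|^2$.

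Next let $p$ be real and satisfy \eqref{cond}. By Theorem \ref{main}, this is the case if $p$ is real and $P$ is stably regular. Then $\nu=|p|$, so $p$ has no large real zeros. In the calculus of Proposition \ref{good}, the real polynomials $q_z$ have no zeros in $B_{r_0}$ and satisfy $|q_z(0)|+|dq_z(0)|^2\ge1/2$. Their second derivatives are bounded, so $|q_z(0)|\gtrsim1$. This is (a).

Finally, if $p$ is complex and satisfies (b), the last paragraph applies to $|p|^2$. It gives a calculus $(g,M)$ for $|p|^2$ with $|p|^2\asymp M$ at infinity. The polynomial $p$ is $O(M(z)^{1/2})$ on $U_{z,r_0}$. By the equivalence of norms on polynomials of degree at most $m$, it belongs to $S(M^{1/2},g)$. So (a) holds.\qed

\section{Examples and remarks}

We first remove the minimum from \eqref{kappa}. Consider a tensor product of $V\ge1$ factors chosen among the $p_i^{(j)}(z)$, $i=1,2$, $0\le j\le m$, and of any number of the covectors $\ell_k=\jz^{-\omega_k}dz_k$. Contract all the indices in pairs by the symplectic matrix. Call the resulting function $\Gamma(z)$, and let $e(\Gamma)$ be the number of pairs. We write $V(\Gamma)=V$.

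\begin{proposition}\label{inv}
There is a finite set of such contractions, depending only on $n$ and $m$ and all satisfying $e(\Gamma)\ge V(\Gamma)$, for which
\[
\kappa(z)\asymp\max_\Gamma|\Gamma(z)|^{1/V(\Gamma)}\qquad\text{for $|z|$ large}.
\]
\end{proposition}

\begin{proof}
For $\lambda>0$ and $R\ge1$, let $t_R$ be the tuple formed by the tensors $\lambda^{-1}R^{j-2}p_i^{(j)}(z)$ and $R\ell_k$. Evaluated on $t_R$, a contraction has absolute value
\[
c_\Gamma R^{2w_\Gamma},\qquad c_\Gamma=\lambda^{-V(\Gamma)}|\Gamma(z)|,\quad w_\Gamma=e(\Gamma)-V(\Gamma).
\]
If $\lambda=\kappa(z)$, then $|t_R\circ S|\lesssim1$ for some $S$ and $R$. Contractions are invariant under $S$, so $c_\Gamma\lesssim1$ whenever $w_\Gamma\ge0$. This is one inequality.

For the converse we also allow $V=0$, in which case $c_\Gamma\le1$. By the theorems of Weyl and Hilbert \cite{W}, finitely many contractions generate the invariant polynomials on the space of tuples. If all these generators are bounded by $1$ at a tuple $t$, then $|t\circ S|\lesssim1$ for some $S\in\Sp$; compare \cite{Gr}. To see this, take a vector of least norm in the closure of the real orbit of $t$. Being real, it is also critical for the norm on its complex orbit. That orbit is therefore closed \cite{KN}. So some generator is nonzero at this vector, unless the vector is $0$. The claim follows by homogeneity and by compactness of the set of minimal unit vectors.

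Take as finite set the generators with $w_\Gamma\ge0$ and $V\geq1$, together with the products $\Gamma^{w_{\Gamma'}}\Gamma'^{\,|w_\Gamma|}$ of generators with $w_\Gamma<0<w_{\Gamma'}$. Let $\lambda$ exceed the corresponding maximum. Let $R\ge1$ be the least number such that $c_\Gamma R^{2w_\Gamma}\le1$ for all generators with $w_\Gamma<0$. By the choice of the finite set, the same inequality holds for all the other generators.

Hence there is $y=(S,\log R)$ with $R^{-2}M(z,y)\lesssim\lambda$ and $\|\Omega_z^{-1}L_y\|\lesssim1$. By Lemma \ref{convex}, moving $y$ a bounded distance towards $(I,\frac12\log\jz)$ makes the last norm at most $1$. Thus $\kappa\lesssim\lambda$.
\end{proof}

\begin{remark}
Condition \eqref{cond} therefore says that $\nu>0$ at infinity and that $\Gamma/\nu^{V(\Gamma)}\to0$ for finitely many $\Gamma$. This is the counterpart of H\"ormander's condition $p^{(\alpha)}/p\to0$ for constant coefficients. For fixed $n$ and $m$, each of \eqref{cond}, \eqref{H1}, \eqref{H2} and (b) is a first order sentence about the coefficients of $p$. So it defines a semialgebraic set, and for algebraic coefficients it can be decided by Tarski's algorithm.
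\end{remark}

\begin{example}[\textbf{Ordinary differential operators}, cf.\ \cite{NR}]\label{ode}
Take $n=1$ and the isotropic weight. Let $p=\prod_{j=1}^m(\xi-\xi_j(x))$ have degree $m$, with $\xi_j(x)/x\to\lambda_j$. The separation hypothesis of \cite{NR} requires, when $j\ne k$ and $\lambda_j=\lambda_k\in\R$, that
\[
|\xi_j-\xi_k|\gtrsim|\xi_j-\lambda_jx|+|\xi_k-\lambda_kx|+|x|^{-1+\epsilon}.
\]
Assume this, and assume $|x\,{\rm Im}\,\xi_j(x)|\to\infty$ for all $j$. We check that $\kappa=o(|p|)$.

Away from conic neighbourhoods of the real lines $\xi=\lambda_jx$ we have $|p|\asymp|z|^m$ and $\kappa\lesssim|z|^{m-2}$. After a linear symplectic change, it remains to consider a thin cone about the ray $\xi=0$, $x>0$, with some $\lambda_j=0$.

At a point of this cone, order the numbers $d_j=|\xi-\xi_j(x)|$ increasingly. Put $d=\min(d_2,x)$, or $d=x$ if $m=1$. By separation, $d_j\gtrsim|\xi_j|$ for $j\ge2$, and $d\gtrsim d_1+|\xi_1|+x^{-1+\epsilon}$. Consider the ellipse centred at this point with semiaxes $cx$ and $cd$, where $c$ is small. It has $R^2=c^2xd\to\infty$. By the Puiseux expansions, $|\xi_j(x')|\lesssim|\xi_j(x)|$ on it. So on this ellipse the first factor of $p$ is $O(d)$ and the $j$th is $O(d_j)$ for $j\geq2$. Therefore
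\[
\kappa\lesssim\frac{|p|}{x\,d_1}\le\frac{|p|}{|x\,{\rm Im}\,\xi_1(x)|}=o(|p|).
\]
Thus Theorem \ref{main} contains the sufficiency part of the theorem of \cite{NR}. By its necessity part, a globally regular operator with separated roots is stably regular.
\end{example}

\begin{example}[\textbf{A sharp threshold beyond Shubin's class}]
Take the isotropic weight. Let $f$ be any real polynomial of degree $d$ on $\R^{2n}$, and let
\[
p=f^{2k}+|z|^{2l},\qquad k,l\ge1.
\]
Then $P$ is stably regular if
\begin{equation}\label{four}
l/k>d-4/3.
\end{equation}
Indeed, given $z$, make an orthogonal symplectic change so that $df(z)$ is a multiple of $d\xi_1$. Let $S$ multiply $x_1$ by $|z|^{1/3}$ and $\xi_1$ by $|z|^{-1/3}$. For complex $|v|\le|z|^\epsilon$, with $\epsilon$ small,
\[
|f(z+Sv)-f(z)|\lesssim|z|^{d-4/3+2\epsilon}=o(|z|^{l/k}).
\]
So $p(z+Sv)/p(z)\to1$, and (b) holds. Nothing is assumed about the singularities of $f$, near which these matrices $S$ change rapidly.

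Suppose now that $f$ is homogeneous and has a real zero $z_0$ with $f''(H_f,H_f)\ne0$. Then \eqref{four} is also necessary. On a ball free of complex zeros, with centre $tz_0$ and radius $R$, we have $|f|\lesssim t^{l/k}$ at the real points, by \eqref{harnack}. Since $f''(H_f,H_f)$ is a symplectic invariant, $t^{3d-4}\lesssim t^{3l/k}R^{-4}$. So $R\to\infty$ forces \eqref{four}.

For such $f$, Shubin's condition $dp/p\to0$ requires $l/k>d-1$. An example is $f=x_1^2+\xi_1^2-2(x_2^2+\xi_2^2)$, for which $P$ is stably regular exactly when $l/k>2/3$.
\end{example}

\begin{example}[\textbf{Real zeros at infinity}]
Let $P=-\Delta+iW(x)$, where $W$ is a real polynomial of degree $d\ge2$. Assume that the leading homogeneous part of $W$ has no real critical point other than $0$. For $n\ge2$ the real zero set of $p$ may be unbounded. Hypothesis \eqref{H1} holds because ${\rm Re}\,p\ge0$.

Take $\omega_j=1$ for the $x$ variables and $\omega_j=d/2$ for the $\xi$ variables. The choice $RS=\Omega_z$ gives $\kappa\lesssim\jz^{d/2-1}$. Since $\{W,\{W,|\xi|^2\}\}=2|\nabla W|^2$, and we may take $J\ge3$,
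\[
\nu\gtrsim|\xi|^2+|W|+|\nabla W|^{2/3}\gtrsim\jz^{2(d-1)/3}\qquad\text{for $|z|$ large}.
\]
So $P$ is stably regular.
\end{example}

\begin{remark}\label{sign}
For $n\ge2$, some sign hypothesis is needed in Theorem \ref{main}. With the isotropic weight, both symbols $\xi_1\pm ix_1$ satisfy \eqref{cond}, since $\nu\ge1$ and $\kappa\lesssim\jz^{-1}$. The operator $D_1+ix_1$ satisfies \eqref{H2} and is stably regular. The operator $D_1-ix_1$ annihilates $e^{-x_1^2/2}$, which is not in $\cS(\R^n)$. We expect the exact missing condition to be a quantitative form of the Nirenberg--Treves condition $(\overline\Psi)$, but we have not proved this.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BF} R. Beals, C. Fefferman, \emph{On local solvability of linear partial differential equations}, Ann. of Math. 97 (1973), 482--498.
\bibitem{BBR} P. Boggiatto, E. Buzano, L. Rodino, \emph{Global hypoellipticity and spectral theory}, Akademie Verlag, Berlin, 1996.
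\bibitem{BCN} P. Bolley, J. Camus, J. Nourrigat, \emph{La condition de H\"ormander--Kohn pour les op\'erateurs pseudo-diff\'erentiels}, Comm. Partial Differential Equations 7 (1982), 197--221.
\bibitem{BC} J.-M. Bony, J.-Y. Chemin, \emph{Espaces fonctionnels associ\'es au calcul de Weyl--H\"ormander}, Bull. Soc. Math. France 122 (1994), 77--118.
\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.
\bibitem{BO} E. Buzano, A. Oliaro, \emph{Global regularity of second order twisted differential operators}, arXiv:1907.07538.
\bibitem{CR} M. Combescure, D. Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. 14 (1997), 377--404.
\bibitem{DSZ} N. Dencker, J. Sj\"ostrand, M. Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. 57 (2004), 384--415.
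\bibitem{F} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983), 129--206.
\bibitem{FS} G. B. Folland, E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.
\bibitem{GW} S. Greenfield, N. Wallach, \emph{Global hypoellipticity and Liouville numbers}, Proc. Amer. Math. Soc. 31 (1972), 112--114.
\bibitem{Gr} P. T. Gressman, \emph{On the Oberlin affine curvature condition}, Duke Math. J. 168 (2019), 2075--2126.
\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators}, Vols. II--IV, Springer, Berlin, 1983--1985.
\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, in: Algebraic geometry, Lecture Notes in Math. 732, Springer, Berlin, 1979, 233--243.
\bibitem{L} N. Lerner, \emph{Metrics on the phase space and non-selfadjoint pseudo-differential operators}, Birkh\"auser, Basel, 2010.
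\bibitem{NRbook} F. Nicola, L. Rodino, \emph{Global pseudo-differential calculus on Euclidean spaces}, Birkh\"auser, Basel, 2010.
\bibitem{NR} F. Nicola, L. Rodino, \emph{Global regularity for ordinary differential operators with polynomial coefficients}, arXiv:1106.6203.
\bibitem{RS} L. P. Rothschild, E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.
\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential operators and spectral theory}, Springer, Berlin, 1987.
\bibitem{Sj} J. Sj\"ostrand, \emph{Resolvent estimates for non-self-adjoint operators via semi-groups}, arXiv:0906.0094.
\bibitem{W} H. Weyl, \emph{The classical groups}, Princeton University Press, 1939.
\end{thebibliography}

\end{document}
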